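\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\talpha}{\tilde{\alpha}}
\newcommand{\tbeta}{\tilde{\beta}}

\begin{document}

\title{Seifert fibrations of lens spaces via lattice bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Geiges--Lange classification of the Seifert
fibrations of lens spaces. The Seifert invariants of a fibration of $L(p,q)$
over $S^2$ are read as the coordinates of a basis of a lattice of index $p$
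in $\Z^2$. This shows that, for fixed $p>0$, such fibrations correspond to
the elements of the group $\Z_p^\times\times\Q^\times$ up to inversion.
The standard models, the algorithm for the Seifert invariants and the list
of isomorphisms all follow from this description.
\end{abstract}

\maketitle

\section{Introduction}
A lens space carries infinitely many non-isomorphic Seifert fibrations.
These were classified by Geiges and Lange~\cite{gela18}. For $L(p,q)$
with $p>0$, and fibrations with orientable base, their classification
has three parts:
\begin{enumerate}
\item[(a)] an algorithm that produces all the fibrations from pairs of
coprime non-zero integers \cite[Theorem~4.10]{gela18};
\item[(b)] the isomorphisms between these fibrations, for either
orientation \cite[Theorem~4.12]{gela18};
\item[(c)] the fact that each of them comes from a linear circle action
on~$S^3$ \cite[Theorem~5.1]{gela18}.
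\end{enumerate}
The list of fibrations with non-orientable base in \cite{gela18} was
incomplete. It was corrected in~\cite{gela21}; see also
\cite[Section~5]{hamm18}.

In \cite{gela18} the three parts are proved separately: (a) by comparing
gluing matrices and verifying congruences, (b) by divisibility arguments
in six cases, and (c) by counting intersection points on a torus.
The purpose of this note is to derive all three from one observation.
The fibration $M\bigl(0;(\alpha_1,\beta_1),(\alpha_2,\beta_2)\bigr)$
determines two vectors
\[ a=(\alpha_1,\alpha_2),\qquad b=(-\beta_1,\beta_2).\]
Once the signs are normalised, the lattice spanned by $a$ and $b$ gives the
lens space, the line through $a$ gives the circle action, and the ambiguity
in the Seifert invariants is the freedom in choosing the basis and in
ordering the coordinates. The outcome is Theorem~\ref{thm:main}, which
contains~(c). Parts (a) and (b) are read off from it in
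Theorems \ref{thm:algorithm} and~\ref{thm:count}.
The non-orientable bases are dealt with in
Proposition~\ref{prop:nonorientable}.

The classification itself is not new, and the tools are familiar.
Describing a lens space by a lattice with two meridians is standard in
toric geometry, see \cite[Section~2.2]{fult93} and~\cite{pope07}. Fibring it
by a slope on the Heegaard torus is classical, see \cite[Section~1.5]{brin07},
and the extension of circle actions to torus actions goes back to
Raymond~\cite{raym68}. Our normalisation of signs is related to
Hammerlindl's marked lens spaces~\cite{hamm18}.
What is added here is the use of the basis $a,b$ to obtain the whole
classification at once.

We rely on the description of Seifert fibrations by their invariants and on
Reidemeister's classification of lens spaces. Both are also assumed
in~\cite{gela18}, and both are stated in the next two sections.
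No result of \cite{gela18} or \cite{gela21} is used in the proofs.

\section{Seifert manifolds}
\label{section:seifert}
The material in this section is due to Seifert~\cite{seif33}.
Our conventions are those of \cite{jane83} and~\cite{gela18}.

\subsection{Seifert invariants}
All $3$-manifolds are closed, connected and oriented. A \emph{Seifert
fibration} is a decomposition into circles, each of which is the core of a
solid torus fibred by the orbits of a linear circle action without fixed
points. For instance, the orbits of any circle action without fixed points
form a Seifert fibration. An \emph{isomorphism}, written~$\cong$, is a
diffeomorphism that preserves the orientation and the decomposition.
We write $-M$ for the fibration $M$ with the orientation of the total
space reversed.

Let the base $\Sigma$ be oriented, of genus~$g$. Remove fibred solid tori
$V_1,\ldots,V_n$, $n\geq 1$, whose cores include the singular fibres, and
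identify the remainder with $\Sigma_0\times S^1$, respecting fibres and
orientation. Let $h$ be the class of the $S^1$-factor, and let
$c_1,\ldots,c_n$ be the components of $-\partial\Sigma_0\times\{1\}$.
If the meridian of $V_i$ is
\begin{equation}
\label{eqn:meridian}
\mu_i=\alpha_ic_i+\beta_ih,
\end{equation}
the fibration is denoted by
$M\bigl(g;(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)\bigr)$.
Here $\alpha_i,\beta_i$ are coprime, and $|\alpha_i|\neq 0$ is the
multiplicity of the core of~$V_i$. Each pair matters only up to sign.
The same notation, with $g<0$, is used when $\Sigma$ is a connected sum of
$|g|$ projective planes.

By \cite[Theorem~1.5]{jane83}, two fibrations with the same $g$ are
isomorphic if and only if, after inserting pairs $(1,0)$ and reordering,
\begin{equation}
\tag{S}\label{eqn:S}
\text{the fractions $\beta_i/\alpha_i$ agree modulo $\Z$ and have the
same sum.}
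\end{equation}
For two lists of equal length no insertion is needed: if the non-zero
residues in $\Q/\Z$ agree, counted with multiplicity, then so does the
number of zero residues.

\subsection{The fundamental group}
Dividing $\pi_1(M)$ by the normal closure of $h$ and the $c_i$ gives
$\pi_1(\Sigma)$. For $g=0$ and $g=-1$, respectively, $\pi_1(M)$ has the
presentation
\begin{gather*}
\langle c_1,\ldots,c_n,h\mid [h,c_i],\ c_i^{\alpha_i}h^{\beta_i},\
c_1\cdots c_n\rangle,\\
\langle w,c_1,\ldots,c_n,h\mid w^{-1}hwh,\ [h,c_i],\
c_i^{\alpha_i}h^{\beta_i},\ c_1\cdots c_nw^2\rangle,
\end{gather*}
see \cite[Section~6]{jane83}.

\section{Lens spaces}
\subsection{Definition and classification}
Fix an integer $p>0$. We regard $q$ as an element of the group of units
$\Z_p^\times$, which is trivial for $p=1$. The oriented manifold
$L(p,q)$ is $S^3\subset\C^2$ divided by the cyclic group with generator
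\begin{equation}
\label{eqn:generator}
(z_1,z_2)\longmapsto(\rme^{2\pi\rmi/p}z_1,\rme^{2\pi\rmi q/p}z_2).
\end{equation}
Reidemeister's theorem~\cite{reid35} says that there is an
orientation-preserving diffeomorphism $L(p,q)\to L(p,\tilde q)$ if and only
if $\tilde q=q^{\pm1}$. We also count $S^2\times S^1$ as a lens space.

\subsection{Lattice description}
Let $y=(y_1,y_2)\in\R^2$ act on $S^3$ by
\[ y\cdot(z_1,z_2)=(\rme^{2\pi\rmi y_2/p}z_1,\rme^{2\pi\rmi y_1/p}z_2).\]
(The indices are crossed so as to match the numbering of the Seifert
invariants.) Consider the lattice
\[ \Lambda_q=\{y\in\Z^2 : y_1\equiv qy_2 \bmod p\}=\Z(p,0)+\Z(q,1).\]
It has index $p$ in $\Z^2$, and it determines~$q$. Since $(p,0)$ acts
trivially and $(q,1)$ acts as~\eqref{eqn:generator}, we have
$L(p,q)=S^3/\Lambda_q$. The torus $\R^2/\Lambda_q$ acts on $L(p,q)$,
freely where $z_1z_2\neq 0$. A basis $a,b$ of a lattice is called
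\emph{positive} if $\det(a,b)>0$.

\begin{lem}
\label{lem:lattice}
Integer vectors $a=(\alpha_1,\alpha_2)$ and $b=(-\beta_1,\beta_2)$ form a
positive basis of $\Lambda_q$ for some $q\in\Z_p^\times$ if and only if
\[ \alpha_1\beta_2+\alpha_2\beta_1=p\quad\text{and}\quad
\gcd(\alpha_1,\beta_1)=\gcd(\alpha_2,\beta_2)=1.\]
\end{lem}

\begin{proof}
The conditions say that $a,b$ is a positive basis of a lattice
$\Lambda\subset\Z^2$ of index $p$ that projects onto both factors~$\Z$.
Each $\Lambda_q$ is such a lattice. Conversely, such a $\Lambda$ contains
$(p,0)$ and some vector $(q,1)$. These span a lattice of index~$p$, so they
span~$\Lambda$. Surjectivity of the first projection gives $\gcd(p,q)=1$.
\end{proof}

\section{Seifert fibrations on lens spaces}
\subsection{The model fibrations}
For $x\in\Q^\times$, the line $\R(x,1)$ projects to a circle in
$\R^2/\Lambda_q$ that acts on $L(p,q)$ without fixed points. Let $F(q,x)$
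be the fibration by its orbits. If $x=k_2/k_1$, this is the fibration induced
by the action $(\rme^{\rmi k_1\theta}z_1,\rme^{\rmi k_2\theta}z_2)$
on~$S^3$, so the $F(q,x)$ are precisely the standard models
of~\cite{gela18}.

The line contains a primitive vector $a$ of $\Lambda_q$, which can be
completed to a positive basis. Any such basis displays the Seifert
invariants.

\begin{prop}
\label{prop:basis}
If $a=(\alpha_1,\alpha_2)$, $b=(-\beta_1,\beta_2)$ is a positive basis of
$\Lambda_q$ with $\alpha_1\alpha_2\neq 0$, then
\[ F(q,\alpha_1/\alpha_2)\cong
M\bigl(0;(\alpha_1,\beta_1),(\alpha_2,\beta_2)\bigr).\]
\end{prop}

\begin{proof}
The sets $V_i=\{|z_i|\leq 1/2\}/\Lambda_q$, $i=1,2$, are disjoint fibred
solid tori. Their meridians are obtained by turning $z_i$ once while the
other coordinate stays fixed. The closure of the complement is
$I\times\R^2/\Lambda_q$, where $|z_1|$ is the coordinate on the interval~$I$.
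Its first homology group is $\Lambda_q$, and the meridians are
$\mu_1=(0,p)$ and $\mu_2=(p,0)$.

The basis splits this region as $\Sigma_0\times S^1$, with the annulus
$\Sigma_0=I\times\R b/\Z b$ and the fibre $S^1=\R a/\Z a$.
The coordinates $(|z_1|,\arg z_1,\arg z_2)$, and hence $(|z_1|,y_2,y_1)$,
are positively oriented on~$S^3$. Since $\det(a,b)>0$, the frame
$(\partial_{|z_1|},b,a)$ is positive, too. So the splitting respects
orientations, and $h=a$, $c_1=b$, $c_2=-b$. Now
\[ \alpha_1c_1+\beta_1h=(0,p)=\mu_1,\qquad
   \alpha_2c_2+\beta_2h=(p,0)=\mu_2,\]
which is~\eqref{eqn:meridian}.
\end{proof}

\subsection{The base of the fibration}
The following restriction is well known. We include a proof that treats
both kinds of base together.

\begin{lem}
\label{lem:base}
A Seifert fibration $M$ with cyclic fundamental group is isomorphic to one
of the following:
\begin{enumerate}
\item[(i)] $M\bigl(0;(\alpha_1,\beta_1),(\alpha_2,\beta_2)\bigr)$, with
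$\pi_1(M)\cong\Z/(\alpha_1\beta_2+\alpha_2\beta_1)\Z$;
\item[(ii)] $M\bigl(-1;(n,\pm1)\bigr)$, $n\geq 1$, with
$\pi_1(M)\cong\Z_{4n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every quotient of $\pi_1(M)$ is cyclic, so $\Sigma$ is $S^2$ or $\RP^2$.
For $k,l,m\geq 2$, the triangle group
$\langle c_1,c_2,c_3\mid c_1^k,\,c_2^l,\,c_3^m,\,c_1c_2c_3\rangle$ is not
cyclic. Indeed, it acts on the spherical, euclidean or hyperbolic plane,
the $c_i$ being non-trivial rotations about the three vertices of a triangle,
whereas non-trivial powers of a single rotation all have the same one or two
fixed points.

If there were three singular fibres over $S^2$, killing $h$ and the
remaining $c_i$ would give a triangle group. If there were two over $\RP^2$,
killing $h$, the remaining $c_i$ and $w^3$ would give a triangle group with
$c_3=w^2$. By~\eqref{eqn:S} we may therefore use exactly two pairs over $S^2$,
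and one pair $(n,\beta)$ with $n\geq1$ over~$\RP^2$.

In the first case, $\pi_1(M)=H_1(M)$ is generated by $c_1,h$ with relations
$\alpha_1c_1+\beta_1h$ and $-\alpha_2c_1+\beta_2h$, which gives~(i).
In the second case,
\[ \pi_1(M)=\langle w,h\mid w^{-1}hw=h^{-1},\ w^{2n}=h^{\beta}\rangle.\]
Killing $w^2$ leaves a dihedral group, which is cyclic only for
$\beta=\pm1$. Then $h=w^{\pm 2n}$, and the first relation becomes
$w^{4n}=1$.
\end{proof}

\subsection{Non-orientable base}
As in \cite{gela21}, we exhibit two fibrations and then count. Using real
rotations instead of the Hopf action makes it unnecessary to conjugate the
group action into standard form.

\begin{prop}
\label{prop:nonorientable}
Up to isomorphism, each of the lens spaces $L(4n,2n\pm1)$, $n\geq1$, has
exactly one Seifert fibration with non-orientable base, and this base
is~$\RP^2(n)$. No other lens space has such a fibration.
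\end{prop}

\begin{proof}
For $L(4n,2n+1)$ the generator \eqref{eqn:generator} is
$\gamma=\rme^{\pi\rmi/2n}\operatorname{diag}(1,-1)$. The rotations
$R_\theta\in\mathrm{SO}(2)\subset\mathrm{U}(2)$ satisfy
$\gamma R_\theta\gamma^{-1}=R_{-\theta}$, so their orbits form a Seifert
fibration of $S^3/\langle\gamma^2\rangle$. On this space $\gamma$ is a free
involution that reverses the direction of the orbits. It maps no orbit to
itself, because an orientation-reversing diffeomorphism of a circle has a
fixed point. Hence the fibration descends to $L(4n,2n+1)$. There the fibres
cannot be oriented coherently, so the base is non-orientable.

Conjugating $z_2$ shows that $-L(4n,2n+1)=L(4n,2n-1)$, so this lens space has
such a fibration as well. The two oriented lens spaces are distinct, since
$(2n+1)^{-1}=2n+1\neq 2n-1$ in $\Z_{4n}^\times$. They therefore account for
both fibrations in Lemma~\ref{lem:base}~(ii).
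\end{proof}

\subsection{Orientable base}
For $S^2\times S^1$, Lemma~\ref{lem:base} leaves only the fibrations
$M\bigl(0;(\alpha,\beta),(\alpha,-\beta)\bigr)$. All of these occur, since
their two meridians are parallel. The other lens spaces are covered by the
main theorem.

\begin{thm}
\label{thm:main}
Let $p>0$, $q,\tilde q\in\Z_p^\times$ and $x,\tilde x\in\Q^\times$.
\begin{enumerate}
\item[(i)] Every Seifert fibration of $L(p,q)$ with orientable base is
isomorphic to one of the models $F(q,x)$.
\item[(ii)] $F(\tilde q,\tilde x)\cong F(q,x)$ if and only if
$(\tilde q,\tilde x)$ equals $(q,x)$ or $(q^{-1},x^{-1})$.
\item[(iii)] $-F(q,x)\cong F(-q,-x)$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $(z_1,z_2)\mapsto(z_2,z_1)$ preserves the orientation of $S^3$ and
conjugates the action of $(y_1,y_2)$ to that of $(y_2,y_1)$. It thus
induces an isomorphism $F(q,x)\cong F(q^{-1},x^{-1})$. The map
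$(z_1,z_2)\mapsto(z_1,\overline{z}_2)$ reverses the orientation and
conjugates the action of $(y_1,y_2)$ to that of $(-y_1,y_2)$, which
proves~(iii).

For (i), write the fibration as in Lemma~\ref{lem:base}~(i). Changing the
sign of one pair if necessary, we have $\alpha_1\beta_2+\alpha_2\beta_1=p$.
By Lemma~\ref{lem:lattice} and Proposition~\ref{prop:basis}, the fibration
is isomorphic to some $F(\tilde q,x)$. Reidemeister's theorem gives
$\tilde q=q^{\pm1}$, so it is isomorphic to $F(q,x^{\pm1})$.

It remains to prove the `only if' part of~(ii). Describe the two fibrations
by positive bases $a,b$ of $\Lambda_q$ and $\tilde a,\tilde b$ of
$\Lambda_{\tilde q}$, as in Proposition~\ref{prop:basis}. Interchanging the
two pairs $(\talpha_i,\tbeta_i)$ replaces $(\tilde q,\tilde x)$ by
$(\tilde q^{-1},\tilde x^{-1})$, so we may assume that \eqref{eqn:S} holds
without reordering. As the fractions are in lowest terms, there are $k\in\Z$
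and signs $\varepsilon_1,\varepsilon_2$ with
\[ (\talpha_1,\tbeta_1)=\varepsilon_1(\alpha_1,\beta_1-k\alpha_1),\qquad
   (\talpha_2,\tbeta_2)=\varepsilon_2(\alpha_2,\beta_2+k\alpha_2).\]
Both bases have determinant $p$, so $\varepsilon_1=\varepsilon_2$, that is,
$(\tilde a,\tilde b)=\pm(a,b+ka)$. The lattices and the lines therefore
coincide, and $(\tilde q,\tilde x)=(q,x)$.
\end{proof}

\begin{rem}
Parts (i) and (ii) together imply Reidemeister's theorem. So any proof of
the classification has to quote that theorem or reprove it.
\end{rem}

\subsection{The algorithm}
The algorithm of Geiges and Lange amounts to finding the primitive lattice
vector on a given line and completing it to a basis.

\begin{thm}[{\cite[Theorem~4.10]{gela18}}]
\label{thm:algorithm}
Let $p>0$, and let $\alpha_1^0,\alpha_2^0$ be coprime non-zero integers.
Choose an integer $s$ with $qs\equiv1\bmod p$, and put
\[ u=\gcd(p,s\alpha_1^0-\alpha_2^0),\quad \alpha=\frac{p}{u},\quad
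\alpha_i=\alpha\alpha_i^0,\quad
\alpha_1'=\frac{s\alpha_1^0-\alpha_2^0}{u}.\]
Then one can choose integers $\beta_1,\beta_1'$ with
$\alpha_1\beta_1'-\alpha_1'\beta_1=1$. With $\beta_2=-s\beta_1+p\beta_1'$
one has
\[ M\bigl(0;(\alpha_1,\beta_1),(\alpha_2,\beta_2)\bigr)\cong
F(q,\alpha_1^0/\alpha_2^0).\]
In particular, this is a Seifert fibration of $L(p,q)$ over
$S^2(|\alpha_1|,|\alpha_2|)$, its isomorphism class does not depend on the
choices, and every Seifert fibration of $L(p,q)$ with orientable base
arises in this way.
\end{thm}

\begin{proof}
An integer vector $y$ lies in $\Lambda_q$ if and only if $p$ divides
$sy_1-y_2$. Hence $a=\alpha\cdot(\alpha_1^0,\alpha_2^0)$ is the smallest
positive multiple of $(\alpha_1^0,\alpha_2^0)$ in~$\Lambda_q$, so it is
primitive in~$\Lambda_q$. In the positive basis $e=(1,s)$, $f=(0,p)$ of
$\Lambda_q$ we have $a=\alpha_1e-\alpha_1'f$. Thus $\alpha_1,\alpha_1'$ are
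coprime, and $\beta_1,\beta_1'$ exist. The equation they satisfy says that
\[ b=-\beta_1e+\beta_1'f=(-\beta_1,\beta_2)\]
completes $a$ to a positive basis. Now apply Proposition~\ref{prop:basis}
and Theorem~\ref{thm:main}~(i).
\end{proof}

\begin{rem}
A regular fibre in $S^3$ corresponds to the vector
$p\cdot(\alpha_1^0,\alpha_2^0)=ua$. It therefore covers a regular fibre in
$L(p,q)$ exactly $u$ times, which recovers \cite[Lemma~5.4]{gela18}.
\end{rem}

\subsection{Isomorphisms between the fibrations}
For a fixed lens space $L(p,q)$, Theorem~\ref{thm:main} reads
\begin{align}
F(q,\tilde x)\cong F(q,x)&\iff
\tilde x=x,\ \text{ or }\ (q^2=1\text{ and }\tilde x=1/x),
\label{eqn:plus}\\
F(q,\tilde x)\cong -F(q,x)&\iff
(p\leq2\text{ and }\tilde x=-x),\ \text{ or }\
(q^2=-1\text{ and }\tilde x=-1/x).
\label{eqn:minus}
\end{align}
Here we have used that $q=-q$ in $\Z_p^\times$ precisely when $p\leq 2$.
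These two lines contain Propositions 4.13--4.15 of~\cite{gela18}.
We call $M$ and $-M$ \emph{mirror images}.

\begin{thm}[{\cite[Theorem~4.12]{gela18}}]
\label{thm:count}
Let $p>0$, and let $m_1,m_2$ be coprime natural numbers. Consider the
isomorphism classes of Seifert fibrations of $L(p,q)$ whose base is
$S^2(\alpha m_1,\alpha m_2)$ for some natural number~$\alpha$.

\textup{(i)} If $m_1=m_2=1$, there are exactly two classes. They are mirror
images if and only if $q^2=-1$ in~$\Z_p^\times$.

\textup{(ii)} If $m_1\neq m_2$, there are exactly
\begin{enumerate}
\item[(1)] four classes, with no mirror images among them, if $q^2\neq\pm1$;
\item[(2)] two classes, which are not mirror images, if $q^2=1\neq-1$;
\item[(3)] four classes, forming two pairs of mirror images, if
$q^2=-1\neq1$;
\item[(4)] two classes, which are mirror images, if $q^2=1=-1$, that is,
$p\leq2$.
\end{enumerate}
\end{thm}

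\begin{proof}
By Proposition~\ref{prop:basis}, the two multiplicities of $F(q,x)$ have
ratio~$|x|$. So, by Theorem~\ref{thm:main}~(i), the classes in question are
those of the $F(q,x)$ with $x\in X=\{\pm m_1/m_2,\pm m_2/m_1\}$.

In case (i), $X=\{\pm1\}$ and $1/x=x$. The claim follows from
\eqref{eqn:plus} and~\eqref{eqn:minus}, since $p\leq2$ implies $q^2=-1$.

In case (ii), $X$ has four elements. By \eqref{eqn:plus} they give two
classes, distinguished by the sign of~$x$, if $q^2=1$, and four classes
otherwise. By \eqref{eqn:minus}, mirror images occur if and only if $q^2=-1$,
and they are then paired by the sign-changing involution $x\mapsto-1/x$.
\end{proof}

\begin{ex}
Take $L(7,2)$ and $\{m_1,m_2\}=\{5,2\}$. For $x=5/2$, the positive basis
$(35,14)$, $(2,1)$ of $\Lambda_2$ gives $M\bigl(0;(35,-2),(14,1)\bigr)$.
For $x=-5/2$, the positive basis $(35,-14)$, $(8,-3)$ gives
$M\bigl(0;(35,-8),(14,3)\bigr)$. Since $2^2\neq\pm1$ in $\Z_7^\times$, the
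values $x=\pm2/5$ give two further classes.
\end{ex}

\end{document}
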